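\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\G}{\Gamma}
\newcommand{\Ld}{\Lambda}
\newcommand{\ld}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\mathrm{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Generalized Hantzsche-Wendt manifolds are diagonal]
{A short proof that generalized Hantzsche-Wendt manifolds are diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification.} Primary: 20H15;
Secondary: 53C29, 57S30. \\
{\it Key words and phrases.} Bieberbach group, Hantzsche-Wendt manifold,
diagonal holonomy.}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Rossetti and Szczepa\'nski that a flat
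$n$-manifold with holonomy group $\Z_2^{\,n-1}$ is of diagonal type. Induction
on the dimension is replaced by the fact that $n-2$ homogeneous linear equations
in $n-1$ unknowns have a non-zero solution.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Bieberbach, every closed flat manifold is the quotient of a
flat torus $\R^n/\Ld$ by a free action of its holonomy group. When this group is
$\Z_2^{\,k}$, it can be diagonalized in a basis of $\R^n$, but in general not in
a basis of the lattice $\Ld$.

This note is concerned with the extreme case $k=n-1$, that of the {\it
generalized Hantzsche-Wendt manifolds} (GHW manifolds for short). The first
examples are the Klein bottle and the oriented 3-manifold of \cite{HW}. The
oriented members of the family are rational homology spheres (cf.\ \cite{Sz}),
and they include isospectral pairs (cf.\ \cite{MR}). The basic structural result
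is due to Rossetti and Szczepa\'nski \cite[Theorem 3.1]{RS}: for a GHW manifold,
the holonomy is diagonal in an orthogonal basis of $\Ld$. It makes the family
accessible to combinatorial methods, as for instance in \cite{PS} and \cite{CP}.

The proof in \cite{RS}, which is the only earlier one we know of, goes by
induction, starting from the known low-dimensional cases. One finds a holonomy
element whose fixed space is a line, and shows that this line splits off from
$\Ld$. One then moves the origin so that the translations along the line define
a character, and restricts the kernel of the character to a hyperplane. The
resulting group has to be recognized as a GHW group of rank $n-1$, and its
diagonality has to be carried back to the original group.

Our proof (Theorem \ref{diag}) works with one group and one lattice throughout,
and treats all the coordinate axes at once. A count of linear equations provides
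a single holonomy element $B$ (Lemma \ref{count}), and the absence of torsion
forces $B=Id$, which gives the theorem. Only the first Bieberbach theorem and
linear algebra are used. The induction in \cite{RS} also yields GHW subgroups of
rank $n-1$. We do not need them, but we recover them afterwards
(Corollary~\ref{subgroup}).

Some ingredients are borrowed. Formula (\ref{square}), its use to detect
torsion, and the identity $\D(n)=G\cup(-G)$ appear in \cite[Section 3]{RS}.
Inclusions of lattices like those in Lemma \ref{basis} are used by Ha{\l}enda
\cite[proof of Proposition 1]{Ha}. Actions on coordinate circles, and linear
forms attached to them, come from \cite{PS} and \cite[Sections 2, 3]{LPPS}, where
they describe manifolds already known to be diagonal. Taking a solution of
minimal support is a familiar device from linear programming. What we believe to
be new is Lemma \ref{count} and its application to the set of axes which do not
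split off.

\section{Preliminaries and Notations}

Let $\G$ be a Bieberbach group of rank $n$, that is, a discrete and cocompact
group of isometries of $\R^n$ without torsion. We write $(B,b)$ for the isometry
$x\mapsto Bx+b$. The first Bieberbach theorem (cf.\ \cite{Ch}) states that
$\Ld:=\{\ld : (Id,\ld)\in\G\}$ is a lattice spanning $\R^n$, and that the group
$G\simeq\G/\Ld$ of linear parts of $\G$ is finite. This is the {\it holonomy
group}, and it preserves $\Ld$. An element $(B,b)\in\G$ is a {\it lift} of $B$;
the other lifts are $(B,b+\ld)$ with $\ld\in\Ld$.

\begin{definition}[cf.\ \cite{RS}]
We call $\G$ a {\it GHW group}, and $\R^n/\G$ a {\it GHW manifold}, when
$G\simeq\Z_2^{\,n-1}$. We call $\G$ {\it diagonal} when some orthogonal
$\Z$-basis of $\Ld$ consists of common eigenvectors of $G$.
\end{definition}

Once an orthogonal basis $e_1,\dots,e_n$ of $\R^n$ is chosen, coordinates and
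matrices refer to it, and $\Z^n$ stands for $\Z e_1\oplus\dots\oplus\Z e_n$. We
denote by $p_i$ the $i$-th coordinate function, by $\D(n)$ the group of the
$2^n$ matrices $\mathrm{diag}(\pm1,\dots,\pm1)$, and by $C_i\in\D(n)$ the
matrix which changes the sign of the $i$-th coordinate only. For $B\in\D(n)$ put
$F(B):=\{i : B_{ii}=1\}$. Then
\begin{equation}\label{square}
(B,b)^2=(Id,\,Bb+b)=\Big(Id,\sum_{i\in F(B)}2b_ie_i\Big).
\end{equation}

\section{Diagonality of GHW Groups}

\begin{theorem}[Rossetti-Szczepa\'nski]\label{diag}
Every GHW group is diagonal.
\end{theorem}

Fix a GHW group $\G$ of rank $n$. The first of our two lemmas just chooses
coordinates.

\begin{lemma}\label{basis}
In a suitable orthogonal basis of $\R^n$ we have $G\subseteq\D(n)$,
$\,p_i(\Ld)=\Z$ for all $i$, and $\,2\Z^n\subseteq\Ld\subseteq\Z^n$.
\end{lemma}

\begin{proof}
Commuting orthogonal involutions have a common orthogonal eigenbasis, so we may
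take $G\subseteq\D(n)$. The index is two, and $-Id\notin G$ since its lifts
would have order two. Hence $\D(n)=G\cup(-G)$ preserves $\Ld$, and
$2\ld_ie_i=\ld-C_i\ld\in\Ld$ for all $\ld\in\Ld$. In particular the non-zero
group $p_i(\Ld)$ is discrete. Rescale $e_i$ so that $p_i(\Ld)=\Z$; then
$2e_i\in\Ld$.
\end{proof}

We keep this basis, and we shall show that $\Ld=\Z^n$. As $\Ld\subseteq\Z^n$,
for each $i$ the rule $x\mapsto B_{ii}x+b_i$ defines an action of
$G\simeq\G/\Ld$ on a circle $S_i:=\R/\Z$. If $i\notin F(B)$, then $B$ acts on
$S_i$ as a reflection. If $i\in F(B)$, then $2b_i\in\Z$ by (\ref{square}), so
$B$ acts either trivially or as the antipodal map $x\mapsto x+\frac12$. Put
$$A(B):=\{i : B \text{ acts antipodally on } S_i\}\subseteq F(B).$$
Reading (\ref{square}) modulo $2\Z^n\subseteq\Ld$, we get
\begin{equation}\label{sum}
\sum_{i\in A(B)}e_i\in\Ld .
\end{equation}

\begin{lemma}\label{count}
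For every $J\subseteq\{1,\dots,n\}$ there is $B\in G$ such that
$A(B)\subseteq J$ and $|F(B)\cap J|\le1$.
\end{lemma}

\begin{proof}
The image of $G$ in the isometry group of $S_i$ is a $\Z_2$-vector space. Take a
linear form on it with value $1$ at the antipodal map, or the zero form if that
map does not occur. This gives a linear form $\psi_i:G\to\Z_2$ whose kernel has
no element acting antipodally on $S_i$.

Among the $B\in G$ with $A(B)\subseteq J$ (the identity is one), choose one for
which $F:=F(B)$ is minimal. Consider the following $n-|F\cap J|$ homogeneous
linear equations for an element $C$ of the vector space $G\simeq\Z_2^{\,n-1}$:
$$C_{ii}=1\quad(i\notin F),\qquad\qquad
\psi_i(C)=0\quad(i\in F\smallsetminus J).$$
If $|F\cap J|\ge2$, they have a solution $C\ne Id$. By the first equations, the
entries $-1$ of $C$ all have their index in $F$, so $F(BC)\subsetneq F$. For
$i\in F\smallsetminus J$, the element $B$ acts trivially on $S_i$ and $C$ does
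not act antipodally, so $i\notin A(BC)$. Since $A(BC)\subseteq F$, it follows
that $A(BC)\subseteq J$. This contradicts the minimality of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diag}]
Apply Lemma \ref{count} to $J:=\{j : e_j\notin\Ld\}$, and put $F:=F(B)$. The
coordinate projection $\Ld\to\Z^F$ is onto: its image contains $e_i$ for all
$i\in F\smallsetminus J$ and, if $F\cap J=\{j\}$, also a vector with $j$-th
coordinate~$1$, because $p_j(\Ld)=\Z$.

The set $A(B)\subseteq F\cap J$ is empty, since $A(B)=\{j\}$ would give
$e_j\in\Ld$ by (\ref{sum}). So a lift $(B,b)$ has $b_i\in\Z$ for all $i\in F$.
Subtracting a vector of $\Ld$, we may then assume that $b_i=0$ for all $i\in F$.
By (\ref{square}) this lift has trivial square, and as $\G$ is torsion-free,
$B=Id$. Thus $F=\{1,\dots,n\}$, and the surjectivity of $\Ld\to\Z^F$ says that
$\Ld=\Z^n$. The orthogonal eigenvectors $e_1,\dots,e_n$ are therefore a basis
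of~$\Ld$.
\end{proof}

The subgroup on which the induction of \cite{RS} rests can now be obtained as a
consequence of the theorem. The construction is essentially the one given there.

\begin{cor}[{\cite[Corollary 3.4]{RS}}]\label{subgroup}
For $n\ge2$, some GHW group of rank $n-1$ embeds in $\G$.
\end{cor}

\begin{proof}
The $C_i$ generate $\D(n)$, so we may assume that $C_1\notin G$. Then
$-C_1\in G$. It acts antipodally on $S_1$, for otherwise it would have a lift
with $b_1=0$, of order two. Hence $G$ has an orbit $\{x,x+\frac12\}$ in $S_1$:
take the two fixed points of a reflection in the abelian image of $G$, or any
orbit if there is no reflection. The stabilizer $H$ of $x$ has index two in $G$.

Let $\tilde x\in\R$ represent $x$, and let $\G'\subseteq\G$ be the stabilizer of
the hyperplane $p_1^{-1}(\tilde x)$. It acts freely and properly discontinuously
there and contains the translations by $e_2,\dots,e_n$, so it is a Bieberbach
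group of rank $n-1$. Since $e_1\in\Ld$, its group of linear parts is
$H\simeq\Z_2^{\,n-2}$, which acts faithfully on $e_1^\perp$ because
$C_1\notin G$.
\end{proof}

\begin{remark}
The count in Lemma \ref{count} has no room to spare. Let $n=3$ and
$\Ld=\{\ld\in\Z^3 : \ld_1\equiv\ld_2 \bmod 2\}$. The group generated by $\Ld$
and $(C_1,e_3/2)$ is a non-diagonal Bieberbach group with holonomy group
$\Z_2=\Z_2^{\,n-2}$ (cf.\ the end of \cite[Section 6]{RS}). The conclusion of
Lemma \ref{basis} holds for it. That of Lemma \ref{count} fails for $J=\{1,2\}$,
since $A(C_1)=\{3\}$ and $F(Id)\supseteq J$.
\end{remark}

\end{document}
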